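\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Conformal flows on the round three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the transversely conformal flows of the round 3-sphere, with no assumption on the shape of their orbits. Such a flow has a distinguished centre in hyperbolic 4-space, and is determined up to M\"obius transformations by one holomorphic function on the unit ball of $\C^2$. By means of a Schwarz lemma we decide which flows in the list of Brunella and Ghys occur: they are the resonant ones, and the linear ones whose eigenvalue ratio has positive real part. Harris and Paternain showed that a conformal flow is Hopf if all its orbits are great circles. We deduce that infinitely many great circle orbits suffice, and that no finite number does.
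\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth unit vector field on the round sphere $(\Sp^3,g)$. Write $\lambda$ for the dual 1-form, $j$ for the rotation by $\pi/2$ in $X^\perp$, and $\beta$ for the endomorphism $v\mapsto\nabla_vX$ of $X^\perp$. We call $X$, or its flow, {\em conformal} if the flow preserves the conformal structure that $g$ induces on $T\Sp^3/\R X$. Since
\[\mathcal L_Xg(u,v)=g(\beta u,v)+g(u,\beta v),\qquad u,v\in X^\perp,\]
this means that $\beta j=j\beta$, and then we regard $\beta$ as a complex-valued function. M\"obius transformations act on conformal fields by push-forward and normalization. The basic examples are the {\em Hopf fields} $X(q)=Jq$, with $J$ a constant orthogonal complex structure on $\R^4$.

Harris and Paternain \cite[Theorem B]{HP} treated the case $\nabla_XX=0$. They showed that a great circle flow is conformal precisely when the distance-decreasing map $F$ attached to it by Gluck and Warner \cite{GW} is anti-holomorphic, and concluded that a conformal great circle flow on all of $\Sp^3$ is Hopf; see also Baird and Wood \cite{BW1}. Heller \cite{He}, following work of Baird \cite{B}, allowed the orbits to be arbitrary round circles, and proved that such a conformal fibration is a M\"obius image of the Hopf fibration. For general orbits there is a local theory: real-analytic conformal flows are cut out by germs of complex surfaces in $\CP^3$ \cite{BW2,BE,He}. Our purpose is to give the global classification with no hypothesis on the orbits. We do not consider flows on proper open subsets.

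We first need a global form of the twistor description. On $\C^4=\C^2\times\C^2$ let $h$ be the Hermitian form $|w|^2-|z|^2$, and let $Q=\{h=0\}\subset\CP^3$. By a {\em spacelike surface} we mean a compact connected complex surface $\bar S\subset\CP^3$ with smooth boundary, whose interior $S$ lies in $\{h<0\}$, whose boundary lies in $Q$, and all of whose projective tangent planes have the form
\begin{equation}\label{eq:space}
a\cdot z+b\cdot w=0,\qquad |a|>|b|.
\end{equation}
Equivalently, $h$ has two positive directions and one negative direction on each tangent plane. This condition takes over the role of the inequality $|F_*|<1$. Recall that $Q$ is the unit tangent bundle of $\Sp^3$; the identification is written out in Section 2.

\medskip

\noindent{\bf Proposition 1.} {\it If $X$ is conformal, then $\lambda$ is a contact form. Call $X$ positive if $\lambda\wedge d\lambda>0$. The relation $\partial\bar S=X(\Sp^3)$ is a bijection between positive conformal fields and spacelike surfaces.}

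\medskip

A reflection makes any conformal field positive. The surface $\bar S$ is the graph of an orthogonal complex structure on the closed ball $\bar B\subset\R^4$. We shall see that there is exactly one point of $B$ at which this structure has zero covariant derivative for the hyperbolic metric. We call it the {\em centre} of $X$, and say that $X$ is {\em centred} if this point is $0$. Moving the centre to $0$ leads to a normal form.

\medskip

\noindent{\bf Theorem A.} {\it Every conformal field is M\"obius equivalent to a positive centred one whose surface contains the graph
\[\{[1:\Phi(w):w_1:w_2]\;:\;|w|<1\}\]
of a holomorphic function $\Phi$ with $|\Phi(w)|\le|w|^2$. Up to the action
\[\Phi\mapsto(\det U)\,\Phi\circ U^{-1},\qquad U\in U(2),\]
the function $\Phi$ is a complete invariant of the M\"obius class, and $\Phi=0$ gives the Hopf class. A function vanishing to second order at $0$ occurs if and only if its graph lies in a spacelike surface. This is so whenever it is holomorphic with $|d\Phi|<1$ on $\{|w|\le\sqrt2\}$.}

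\medskip

Our main result concerns the dynamics. The holomorphic vector fields
\begin{align*}
Y_\mu&=u_1\partial_1+\mu u_2\partial_2, &&\mu\in\C\setminus(-\infty,0],\\
Y'_n&=u_1\partial_1+(nu_2+u_1^n)\partial_2, &&n=1,2,\dots
\end{align*}
cut out transversely holomorphic flows $\F_\mu$ and $\F'_n$ on the unit sphere of $\C^2$. By Brunella \cite{Br} and Ghys \cite{Gh} these exhaust the foliations of $\Sp^3$ that are conformal for {\em some} metric; see \cite[\S4]{GeGo} for the list. We determine those that are conformal for the round one. Two flows are {\em equivalent} if a diffeomorphism matches their orbits and their transverse conformal structures.

\medskip

\noindent{\bf Theorem B.} {\it Up to equivalence, the conformal flows of the round $\Sp^3$ are exactly the $\F_\mu$ with $\Re\mu>0$ and the $\F'_n$. Each of these is realized by families of M\"obius classes of arbitrarily large dimension. If $\Re\mu\le0$, the foliation $\F_\mu$ is not even diffeomorphic to a conformal flow of the round metric.

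More precisely, let $X$ be positive and centred, let $H$ be the Hessian at $0$ of its invariant $\Phi$, and let $c^2=-\det H$. Then:
\begin{enumerate}
\item $\displaystyle |c|\le\max_{\Sp^3}\left|\frac{\beta-i}{\beta+i}\right|<1$, and the first inequality is sharp for every $c$ in the unit disc;
\item $X$ is equivalent to $\F_\mu$ with $\mu=(1+c)/(1-c)$, or possibly to $\F'_n$ if $\mu$ or $1/\mu$ equals $n$;
\item the orbits of $X$ are the fibres of a conformal submersion $\Sp^3\to\Sp^2$ if and only if $H=0$.
\end{enumerate}}

\medskip

The round orbits turn out to correspond to the complex lines through $0$ on which $\Phi$ vanishes. This gives a sharp form of the rigidity theorems of \cite{HP} and \cite{He}: a conformal flow with infinitely many round orbits is a M\"obius image of a Hopf flow, whereas any finite number of them is possible (Corollary \ref{cor:round}). We also show that the space of conformal flows deformation retracts to the Hopf flows (Corollary \ref{cor:retract}), as Gluck and Warner did for great circle fibrations.

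The holomorphic foliation of $S$ used below is Wood's foliation of a Hermitian Einstein 4-manifold by superminimal surfaces \cite{W,BW2}. The plan of finding a single singularity and then proving transversality to concentric spheres comes from the theorem of Douady and Ito on holomorphic vector fields in a ball of $\C^n$ \cite{I}. The estimate that makes it work on $S$ is Lemma \ref{lem:schwarz}.

\section{Spacelike surfaces and proof of Proposition 1}

We begin by putting the standard twistor correspondence \cite{BE,He} into coordinates. For $z,z'\in\C^2$ let $z\cdot z'$ be the bilinear product and $\langle z,z'\rangle$ the Hermitian one, and put
\[z\wedge z'=z_1z'_2-z_2z'_1,\qquad \check z=(-\bar z_2,\bar z_1).\]
Identify $\R^4$ with the real multiples of matrices in $SU(2)$, so that $\Sp^3=SU(2)$. For $q\in\R^4$ we have $|qz|=|q||z|$ and $(qz)^\vee=q\check z$. The formula
\[(J_zv)z=i\,vz,\qquad v\in\R^4,\]
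identifies the points $[z]\in\CP^1$ with the orthogonal complex structures that induce one of the orientations of $\R^4$. We use this orientation, and orient $\Sp^3$ as the boundary of $B$.

For a complex $2\times2$ matrix $A$ let $L_A\subset\CP^3$ be the line $w=Az$. The lines on which $h\le0$ are the $L_A$ with operator norm $\|A\|\le1$, and the lines in $Q$ are the $L_U$ with $U\in U(2)$. Put $D=\{\|A\|<1\}$, so that $B\subset D$.

The twistor projection $\tau:\{z\ne0\}\to\R^4$ sends $L_q$ to $q$. Differentiating $w=qz$ gives
\begin{equation}\label{eq:dq}
(dq)z=dw-q\,dz,
\end{equation}
so $d\tau$ is complex linear onto $(\R^4,J_z)$. An almost complex structure $J=J_\zeta$ given by a map $\zeta:\bar B\to\CP^1$ has a graph $\{[z:qz]:[z]=\zeta(q)\}$. This is a complex surface exactly when $d\zeta\circ J=i\,d\zeta$, which is also the condition for $J$ to be integrable \cite[Theorem 4]{BE}.

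Similarly, a unit vector field on $\Sp^3$ is $X(q)=J_{\zeta(q)}q$ for a unique map $\zeta:\Sp^3\to\CP^1$, and $j$ is the restriction of $J_\zeta$ to $X^\perp$. We identify $X(\Sp^3)$ with the graph $M\subset Q$ of $\zeta$. Choose a local unit lift $z$ of $\zeta$, and put $w=qz$, $x=(z,w)$ and $\omega=z\wedge dz$, so that $dz\equiv\omega\check z$ modulo $z$. Let $e\in X^\perp$ be the unit vector with $ez=\check w$.

\begin{lemma}\label{lem:cr}
The field $X$ is conformal if and only if $d\zeta$ is complex linear on $X^\perp$. In that case $M$ is a CR submanifold, whose complex tangent line corresponds to $X^\perp$ and is spanned, modulo $x$, by
\[y=(m\check z,(1+m)\check w),\qquad m=\omega(e).\]
Moreover $\beta=i(1+2m)$, and
\[h(dx(X),x)=i,\qquad h(y,x)=0,\qquad h(y,y)=\Im\beta=\tfrac12d\lambda(e,je).\]
\end{lemma}

\begin{proof}
Differentiate $Xz=iqz$ along $v\in X^\perp$ and use $X\check z=-iq\check z$. This gives
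\[(\beta v)z=i\,vz+2i\,\omega(v)\check w.\]
The map $v\mapsto vz$ identifies $(X^\perp,j)$ with $\C\check w$, so the first assertion and the formula for $\beta$ follow. The rest comes from $dx(v)=(dz(v),vz+q\,dz(v))$ and $d\lambda(e,je)=g(\beta e,je)-g(\beta je,e)$.
\end{proof}

\begin{lemma}\label{lem:lines}
If $X$ is conformal, then each line $L_U\subset Q$ meets $M$ in exactly one point, and there $TL_U\cap TM=0$.
\end{lemma}

\begin{proof}
Define $\sigma:\CP^1\to\Sp^3$ by $\sigma[\eta]=\tau[\eta:U\eta]$, and let $\psi=\zeta\circ\sigma$. Points of $L_U\cap M$ correspond to fixed points of $\psi$, and common tangent vectors to vectors fixed by $d\psi$. Since $\psi$ factors through $\Sp^3$, it has degree $0$ and Lefschetz number $1$.

Let $\Pi_{q,\eta}=\{q,J_\eta q\}^\perp\subset T_q\Sp^3$. By \eqref{eq:dq}, $(d\sigma)\eta=(U-\sigma)d\eta$. The unitary matrices $U$ and $\sigma$ agree on $\eta$, so the image of $U-\sigma$ is orthogonal to $\sigma\eta$. Hence $d\sigma$ is a complex linear map into $(\Pi_{\sigma,\eta},J_\eta)$. By Lemma \ref{lem:cr}, the antilinear part of $d\zeta_q$ on $(\Pi_{q,\eta},J_\eta)$ vanishes when $[\eta]=\zeta(q)$. It depends smoothly on $[\eta]$, so it is bounded by a constant times the distance from $[\eta]$ to $\zeta(q)$. Thus, in a holomorphic coordinate $t$ near a fixed point, $\chi(t)=t-\psi(t)$ satisfies
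\[|\partial\chi/\partial\bar t|\le C|\chi|.\]

By the similarity principle \cite[Ch.~III]{V}, such a function is locally the product of a holomorphic function and a nowhere zero continuous function. If some fixed point were not isolated, the interior of the fixed set would therefore be non-empty and closed, and $\psi$ would be the identity, which has degree $1$. So each fixed point is isolated, and its index is the order of vanishing of the holomorphic factor. These positive indices add up to $1$. Hence there is one fixed point $t_0$, and $\chi(t)=C_0(t-t_0)+o(|t-t_0|)$ with $C_0\neq0$.
\end{proof}

Two independent orthogonal null vectors of $h$ span a line in $Q$. Lemma \ref{lem:lines} therefore shows that $h(y,y)\ne0$, so that $\lambda$ is a contact form. It also shows that
\begin{equation}\label{eq:nonorth}
h(x,x')\ne0\quad\text{for distinct points }[x],[x']\in M.
\end{equation}
From now on $X$ is positive, that is, $|m|<|1+m|$.

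\begin{lemma}\label{lem:plane}
There is a vector $o$ with $h(o,o)<0$ such that the plane $h(\cdot,o)=0$ misses $M$.
\end{lemma}

\begin{proof}
Fix a point $x_0=(z_0,w_0)$ of $M$, with $z_0$ and $w_0$ unit vectors. Near it, write the points of $M$ as
\[[z_0+\gamma_1\check z_0:\gamma w_0+\gamma_2\check w_0],\qquad |\gamma|^2=1+|\gamma_1|^2-|\gamma_2|^2.\]
At $x_0$ we have $d\gamma(X)=i$ and $d\gamma|_{X^\perp}=0$, while $d\gamma_1$ and $d\gamma_2$ are complex linear on $X^\perp$, with values $m$ and $1+m$ on $e$. So $\{\Im\gamma=0\}$ is a surface tangent to $X^\perp$, on which $|\gamma|\le1$ near $x_0$. Thus $\gamma$ takes no real value greater than $1$ on a neighbourhood of $x_0$.

Put $o=(z_0,tw_0)$ with $0<t<1$. On that neighbourhood $h(x,o)=t\gamma-1\ne0$. On the rest of $M$ we have $h(x,o)\neq0$ for $t$ close to $1$, by \eqref{eq:nonorth} and compactness.
\end{proof}

The complement of this plane is an affine space $\C^3$. It has coordinates in which $h$ is represented by
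\[\rho=|\xi_1|^2+|\xi_2|^2-|\xi_3|^2-1.\]
We now use the theorem of Harvey and Lawson \cite{HL1}, in the form given in \cite[Theorem 10.4$'$]{HL2}. Let $M\subset\C^N$ be a smooth, compact, connected, oriented, strictly pseudoconvex CR submanifold of dimension 3. Then there is a compact space $\bar V=V\cup\partial V$, where $V$ is a connected normal Stein surface and $\bar V$ is a smooth manifold with boundary away from finitely many points of $V$. There is also a map $f:\bar V\to\C^N$ that is holomorphic on $V$, smooth up to the boundary, an immersion outside a finite subset of $V$, and a diffeomorphism from $\partial V$ to $M$.

\begin{lemma}\label{lem:fill}
There is a smooth map $s:D\cup U(2)\to\C^3$, holomorphic on $D$, such that $s(\Sp^3)=M$ and $s(\bar B)\cap L_A=\{s(A)\}$ for all $A\in D\cup U(2)$.
\end{lemma}

\begin{proof}
Take $f:\bar V\to\C^3$ as above. We first show that $\rho\circ f<0$ on $V$. By Lemma \ref{lem:cr}, along $\partial V$ this function vanishes, has non-zero differential, and has positive Levi form on the complex tangent line. The Stein space $V$ lies on the pseudoconvex side of its boundary, so $\rho\circ f<0$ at all points of $V$ near $\partial V$. If $\rho\circ f\ge0$ somewhere in $V$, its maximum is attained at a point $v_0\in V$. Consider the connected component through $v_0$ of the level set of $\xi_3\circ f$. It has positive dimension, and on it $\rho\circ f$ is plurisubharmonic, hence constant. It therefore stays away from $\partial V$ and is compact, which is impossible in a Stein space.

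Now let
\[I=\{(v,A)\in V\times D: f(v)\in L_A\}.\]
Since $|w|<|z|$ on $f(V)$, this is an open subset, with non-empty convex fibres, of an affine $\C^2$-bundle over $V$. So $I$ is connected, normal and of dimension 4. The projection $I\to D$ is proper, because $L_A$ misses $Q$ for $A\in D$. Its fibres are compact analytic subsets of $V$, hence finite. It is therefore a finite branched covering of $D$.

Let $U\in U(2)$. By Lemma \ref{lem:lines} and the first paragraph, $f^{-1}(L_U)$ is a single point of $\partial V$. There $f$ is transverse to $L_U$: otherwise $TL_U$ would lie in the complex plane $df(T\bar V)$, and would meet its real hyperplane $TM$ non-trivially. Extend $f$ smoothly across the boundary. By compactness and the implicit function theorem, for $A$ near $U$ the equation $f(v)\in L_A$ has at most one solution in $\bar V$, and this is given by a smooth function of $A$. Hence $I\to D$ has degree one. As $D$ is a manifold, $I\to D$ is biholomorphic.

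Let $s(A)$ be the unique point of $f(\bar V)\cap L_A$. We have shown that $s$ has the stated regularity. Finally $f(\bar V)=s(\bar B)$, since each point of $\{h\le0\}$ lies on a line $L_q$ with $q\in\bar B$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
The contact property has been proved. Let $X$ be positive and put $\bar S=s(\bar B)$. This is the graph of a smooth extension $\zeta:\bar B\to\CP^1$. If $s(A)=[z:w]$, then $s$ is constant along those directions $\dot A$ for which $\dot Az=0$. This applies to the complex matrix $\dot A=J_zv-iv$, for $v\in\R^4$. As $s$ is holomorphic, $d\zeta(Jv)=i\,d\zeta(v)$, and $\bar S$ is a complex surface.

For $A\in D$, differentiating the identity $w=Az$ along $s$ gives $dw-A\,dz=(dA)z$, which takes every value in $\C^2$. So $L_A$ meets $S$ once and transversally.

Suppose that a tangent plane at a point $x\in S$ has $|a|\le|b|$. Then it contains a non-zero vector orthogonal to $x$ on which $h\le0$. So it contains a line $L_A$ through $x$ with $\|A\|\le1$. The set $L_A\cap\{h<0\}$ is connected and omits at most one point of $L_A$. It is not contained in $S$, because $\bar S\subset\C^3$ contains no projective line. Thus $x$ is an isolated intersection of multiplicity at least two. Nearby lines $L_{A'}$ with $A'\in D$ then meet $S$ with total multiplicity at least two, a contradiction.

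At a point of $M$ the tangent plane is spanned by $x$, $dx(X)$ and $y$. By Lemma \ref{lem:cr} their Gram determinant is $-h(y,y)<0$. Since $y$ is positive, $h$ has two positive directions and one negative direction there. Hence $\bar S$ is spacelike.

Conversely, let $\bar S$ be spacelike. By \eqref{eq:space}, no $L_q$ with $|q|\le1$ is tangent to it. So $\tau:\bar S\to\bar B$ is a local diffeomorphism respecting boundaries and interiors, hence a covering, hence a diffeomorphism. By Lemma \ref{lem:cr} its boundary is the graph of a conformal field. This field is positive, since $y$ is orthogonal to the null vector $x$, and independent of it, in a space with only one negative direction.

Finally, two spacelike surfaces with the same boundary have the same tangent plane at a boundary point, and both lie in $\{h\le0\}$. Near that point they are graphs, over the same one-sided domain in this plane, of holomorphic functions with equal boundary values. So they agree there, and then everywhere by analytic continuation.
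\end{proof}

\section{The centre of a conformal flow and proof of Theorem A}

Let $G\cong Sp(1,1)$ be the group of linear maps of $\C^4$ that preserve $h$ and the 1-form
\[\Theta=z\wedge dz-w\wedge dw.\]
It permutes the lines $L_q$, $q\in\bar B$, and induces the full group of orientation-preserving M\"obius transformations of $\bar B$. Its action on $Q$ is the natural action on tangent directions \cite[\S\S2.2, 4.1]{He}. So the bijection in Proposition 1 is equivariant. The stabilizer of $0\in B$ is $SU(2)\times SU(2)$, acting on $z$ and $w$ separately.

Using the affine chart that contains $\bar S$, we regard $\Theta$ as a holomorphic 1-form on $S$, smooth up to $M$. Let $\mathcal G$ be the singular holomorphic foliation defined by its kernel. For $v\in T\Sp^3$, equation \eqref{eq:dq} gives $\Theta(v)=-w\wedge vz$. This vanishes for $v=X$ and is a complex linear isomorphism on $X^\perp$. Thus $\mathcal G$ is transverse to $M$, and cuts out the flow of $X$ with its transverse conformal structure.

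\begin{lemma}\label{lem:centre}
The form $\Theta|_{\bar S}$ has exactly one zero.
\end{lemma}

\begin{proof}
Put $\Theta_t=t\,z\wedge dz-w\wedge dw$ for $0\le t\le1$. On $M$ we have $\Theta_t(y)=tm-(1+m)\ne0$. So the zero set of $\Theta_t|_{\bar S}$ is a compact analytic subset of $\C^3$, and is finite. Each zero has positive index, and the sum of the indices does not depend on $t$.

Since $a\ne0$ in \eqref{eq:space}, the form $\Theta_0|_{\bar S}$ vanishes only where $w=0$, that is, at $s(0)$. As $S$ is transverse to $L_0$, the functions $w_1,w_2$ are coordinates there, and $w_1dw_2-w_2dw_1$ has index $1$.
\end{proof}

At $s(0)$ we have $\Theta=z\wedge dz$, which vanishes on $S$ exactly when $d\zeta_0=0$. The Christoffel symbols of the Poincar\'e metric vanish at $0$. By equivariance, the zero of $\Theta$ lies over the only point of $B$ where $J_\zeta$ has zero hyperbolic covariant derivative. This is the centre.

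The next lemma supplies examples. The tangent plane to the graph of a holomorphic function $\Phi$ at $[1:\Phi(w):w]$ is given by
\begin{equation}\label{eq:ab}
a=(w_1\Phi_1+w_2\Phi_2-\Phi,\,1),\qquad b=-(\Phi_1,\Phi_2),
\end{equation}
where subscripts on $\Phi$ denote derivatives.

\begin{lemma}\label{lem:ex}
Let $\Phi$ be holomorphic near $\{|w|\le\sqrt2\}$, with $\Phi(0)=0$, $d\Phi_0=0$ and $|\Phi|<1$. Suppose that $|a|>|b|$ on
\[\Omega=\{|w|\le\sqrt2:\ |w|^2\le1+|\Phi|^2\}.\]
Then the graph of $\Phi$ over the component of $\Omega$ containing the unit ball is the surface of a positive centred conformal field.
\end{lemma}

\begin{proof}
The set $\Omega$ is a compact subset of $\{|w|<\sqrt2\}$. The complex tangent planes of $Q$ have $|a|=|b|$, so the graph meets $Q$ transversally. It is therefore a spacelike surface, and $\Theta$ vanishes on it at $w=0$.
\end{proof}

The inequalities in this lemma persist under $C^1$-small changes of $\Phi$.

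\begin{proof}[Proof of Theorem A]
Make $X$ positive, and use $G$ to move the zero of $\Theta$ to $p=[1:0:0:0]$. There $\Theta=dz_2$, so the tangent plane at $p$ is $z_2=0$.

For $|w|<1$ let $A\in D$ have columns $w$ and $0$. The line $L_A$ consists of the points $[1:t:w]$ together with $[0:1:0:0]$. The last point is not in $S$, since $L_0\cap S=\{p\}$. Hence $s(A)=[1:\Phi(w):w]$ with $\Phi$ holomorphic on the unit ball, $\Phi(0)=0$ and $d\Phi_0=0$.

If $|\Phi(w)|>|w|$, the matrix with columns $0$ and $w/\Phi(w)$ lies in $D$, and its line meets $S$ at both $p$ and $[1:\Phi(w):w]$. This is impossible. So $|\Phi|<1$, and the classical Schwarz lemma gives $|\Phi(w)|\le|w|^2$.

The function $\Phi$ determines $S$ by analytic continuation, and $\Phi=0$ means that $\zeta$ is constant. A M\"obius transformation between two normalized fields preserves orientation, because both are positive, and its lift to $G$ fixes $p$. So it has the form
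\[(z_1,z_2,w)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2,Kw),\qquad K\in SU(2).\]
This acts on $\Phi$ as stated, with $U=e^{-i\theta}K$.

If a spacelike surface contains the graph of a function vanishing to second order at $0$, then $\Theta$ vanishes at $p$, and that function is its invariant. If moreover $|d\Phi|<1$ on $\{|w|\le\sqrt2\}$, the Schwarz lemma gives $|d\Phi_w|\le|w|/\sqrt2$, whence $|\Phi|\le1/\sqrt2$. Also $|b|<1\le|a|$, so Lemma \ref{lem:ex} provides the surface.
\end{proof}

\section{A Schwarz lemma and proof of Theorem B}

Let $X$ be normalized as in the last proof, and put
\[\kappa=\max_{\Sp^3}\left|\frac{\beta-i}{\beta+i}\right|=\max_{\Sp^3}\left|\frac m{1+m}\right|<1.\]
At a point $[z:w]\ne p$ of $\bar S$ with tangent plane $(a,b)$, define
\[k=\frac{|z|\,|b\cdot\check v|}{|w|\sqrt{|a|^2-|b\cdot v|^2}},\qquad v=\frac w{|w|}.\]
Let $r=|w|/|z|$, which is the distance from $\tau[z:w]$ to the origin. If $|z|=1$, then $a\cdot z=-r\,b\cdot v$, and therefore
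\begin{equation}\label{eq:acheck}
|a\cdot\check z|^2=|a|^2-r^2|b\cdot v|^2.
\end{equation}
On $M$ we have $r=1$ and $m\,a\cdot\check z+(1+m)\,b\cdot\check v=0$. Hence $k=|m|/|1+m|$ on $M$, and $\max_Mk=\kappa$.

\begin{remark}{\rm For a great circle flow, $[z]$ and $[w]$ are constant along orbits, and are the two components of the orbit in the Grassmannian $\Sp^2\times\Sp^2$. So $|m|/|1+m|$ is the quantity $|F_*|$ of \cite{GW,HP}, and $k$ extends it to the ball.}
\end{remark}

\begin{lemma}\label{lem:schwarz}
We have $k\le\kappa$ on $\bar S\setminus\{p\}$, and $|H(v,\check v)|\le\kappa$ for every unit vector $v\in\C^2$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$, and let $\bar\Delta=\bar S\cap\{w\in\C v\}$ and $\Delta=\bar\Delta\cap S$. The plane $\{w\in\C v\}$ has $a=0$, so it is nowhere tangent to $S$, and $\Delta$ is a smooth complex curve. Locally on $\Delta$ choose holomorphic representatives $(z,tv)$ of the point and $(a,b)$ of the tangent plane of $S$. Then
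\[k^2=\frac{|z|^2\,|(b\cdot\check v)/t|^2}{h_0(\nu,\nu)},\qquad \nu=(a,b\cdot v)\in\C^3,\]
where $h_0$ is the Hermitian form $|\nu_1|^2+|\nu_2|^2-|\nu_3|^2$. The denominator is positive by \eqref{eq:space}.

The function $t$ vanishes only at $p$, and there to first order. Since $b=0$ at $p$, the quotient $(b\cdot\check v)/t$ is holomorphic. Thus $k$ extends continuously to $\bar\Delta$, and \eqref{eq:ab} gives $k(p)=|H(v,\check v)|$.

Let a prime denote the derivative in a local coordinate of $\Delta$. We have $\nu\cdot(z,t)=0$ and $\nu\cdot(z',t')=0$, hence also $\nu'\cdot(z,t)=0$. So $\nu$ and $\nu'$ lie in the $h_0$-orthogonal complement of $(\bar z,-\bar t)$. This vector is positive, because $|t|<|z|$, and so its complement has signature $(1,1)$. The Gram determinant of $\nu$ and $\nu'$ is therefore non-positive, and
\[\partial\bar\partial\log h_0(\nu,\nu)=\frac{h_0(\nu,\nu)h_0(\nu',\nu')-|h_0(\nu,\nu')|^2}{h_0(\nu,\nu)^2}\le0.\]
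It follows that $\log k$ is subharmonic on $\Delta$, where we allow the value $-\infty$.

If $\max_{\bar\Delta}k>\kappa$, then $k$ is constant and equal to this maximum on some component of $\Delta$. That component cannot accumulate on $M$, so it is a compact complex curve in $\C^3$, which is absurd. Hence $k\le\kappa$ on $\bar\Delta$, for every $v$.
\end{proof}

\begin{lemma}\label{lem:trans}
On $\bar S\setminus\{p\}$ the leaves of $\mathcal G$ are transverse to the level sets of $r$.
\end{lemma}

\begin{proof}
Suppose that $dr$ vanishes on the tangent line of $\mathcal G$ at $[z:rv]$, where $|z|=|v|=1$. Represent that line by a vector $(\dot z,\dot w)$ with $\dot z\perp z$. Since the line is complex, $\partial r$ vanishes on it, and this says that $\dot w\perp v$. The equation $\Theta=0$ now shows that $(\dot z,\dot w)$ is a multiple of $(r\check z,\check v)$. Hence $r\,a\cdot\check z+b\cdot\check v=0$, and by \eqref{eq:acheck}
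\[|b\cdot\check v|^2=r^2(|a|^2-r^2|b\cdot v|^2)\ge r^2(|a|^2-|b\cdot v|^2).\]
Thus $k\ge1$, contrary to Lemma \ref{lem:schwarz}.
\end{proof}

\begin{proof}[Proof of Theorem B]
{\em The inequality in (1).} Near $p$ we have $\Theta=d\Phi-w_1dw_2+w_2dw_1$, so $\mathcal G$ is generated by
\[Z=(w_1-\Phi_2)\partial_1+(w_2+\Phi_1)\partial_2.\]
Its linear part is $\mathrm{Id}+N$, where $Nv=(-(Hv)_2,(Hv)_1)$. The matrix $N$ has trace $0$ and determinant $\det H$, so its eigenvalues are $\pm c$. Also $\langle Nv,v\rangle=-H(v,\check v)$. Applying Lemma \ref{lem:schwarz} to a unit eigenvector gives $|c|\le\kappa$. In particular $\Re\mu>0$.

\smallskip
{\em Proof of (2).} By Lemma \ref{lem:trans} there is a smooth vector field on $\bar S\setminus\{p\}$ that is tangent to $\mathcal G$ and on which $dr=1$. Its flow moves points within their leaves, so it preserves the transverse complex structure. Hence $X$ is equivalent to the flow that $\mathcal G$ cuts out on $\{r=\varepsilon\}$, for any small $\varepsilon>0$.

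We have $r^2=|w|^2+O(|w|^6)$ and $\Re\langle w+Nw,w\rangle\ge(1-\kappa)|w|^2$. So near $p$ the function $r$ has positive derivative along the real trajectories of $Z$.

The eigenvalues $1\pm c$ lie in the right half-plane. By the Poincar\'e--Dulac theorem \cite[\S24]{Ar}, there are holomorphic coordinates $u$ at $p$ in which $Z=(1-c)Y_\mu$, or, when $\mu^{\pm1}=n$, possibly $Z=(1-|c|)Y'_n$. When $\mu^{\pm1}=n$, the $n$-jet of $Z$ decides between the two. Both model fields point strictly outwards along every sphere $|u|=R$ with $0<R\le1$. So each real trajectory issuing from $0$ crosses $\{r=\varepsilon\}$ exactly once, transversally, and goes on to reach $|u|=1$ transversally. Sliding along these trajectories gives the equivalence with $\F_\mu$ or $\F'_n$.

\smallskip
{\em Proof of (3).} If $H=0$, the normal form is $Y_1$. The flow $\F_1$ is the Hopf fibration, and composing the equivalence with the Hopf map gives a conformal submersion.

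Conversely, the fibres of a submersion have trivial holonomy. The two axes give closed orbits of $\F_\mu$ with multipliers $e^{2\pi i\mu}$ and $e^{2\pi i/\mu}$, and both equal $1$ only for $\mu=1$. The axis $u_1=0$ gives a closed orbit of $\F'_n$ with multiplier $e^{2\pi i/n}$. Its holonomy is non-trivial for $n=1$ as well, since $u_2/u_1-\log u_1$ is constant along nearby leaves and $u_1$ winds once in one turn. So the normal form must be $Y_1$, which forces $N=0$ and $H=0$.

\smallskip
{\em Realization and sharpness.} Let $\Phi=cw_1w_2$ with $|c|<1$. Then $|\Phi|\le|c|$ for $|w|\le\sqrt2$, and on $\Omega$
\[|b|^2=|c|^2|w|^2<1+|\Phi|^2=|a|^2.\]
So Lemma \ref{lem:ex} applies, and $Z=(1-c)Y_\mu$. This realizes every $\F_\mu$ with $\Re\mu>0$. On $M$, formula \eqref{eq:ab} gives
\[k^2=\frac{|c|^2(1-\delta)}{1-|c|^2\delta},\qquad\delta=4|v_1v_2|^2\in[0,1].\]
Hence $\kappa=|c|$, which completes the proof of (1).

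Next take $c=(n-1)/(n+1)$ and $\Phi=cw_1w_2+\varepsilon w_1^{n+1}$, with $\varepsilon\neq0$ small. Lemma \ref{lem:ex} still applies, and
\[Z=(1-c)Y_n+(n+1)\varepsilon w_1^n\partial_2.\]
After rescaling $w_2$ this is $(1-c)Y'_n$, so $\F'_n$ is realized.

To any of these functions we may add a small polynomial whose terms all have sufficiently high degree, without changing the normal form of $Z$. This gives arbitrarily many parameters, whereas the group $U(2)$ in Theorem A is compact of dimension 4.

\smallskip
{\em The excluded flows.} Let $\Re\mu\le0$, so that $\mu$ is not real. For non-real $\mu$, the function $|u_1|$ is strictly monotone along the orbits of $\F_\mu$ off the axes. So there are exactly two closed orbits, and neither has a multiplier of modulus $1$. This distinguishes $\F_\mu$ from every $\F'_n$, and from every $\F_{\mu'}$ with $\mu'$ real.

Suppose that a diffeomorphism carries $\F_\mu$ to $\F_{\mu'}$, with $\mu'$ not real. In both flows the two closed orbits, oriented by the flow or by its reverse, have linking number $+1$. So the diffeomorphism preserves orientation. It therefore preserves the real rotation numbers of the linearized flow along these orbits, measured against their Seifert framings. The leaves of $Y_\mu$ are $u_2=Cu_1^\mu$, so these numbers are $\Re\mu$ and $\Re(1/\mu)$, and both are non-positive. Hence $\Re\mu'\le0$. By (1) and (2), $\F_\mu$ is not diffeomorphic to a conformal flow of the round metric.
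\end{proof}

We now return to the setting of \cite{HP} and \cite{He}.

\begin{corollary}\label{cor:round}
Let $X$ be a conformal field on $\Sp^3$. An orbit that contains an arc of a round circle is a round circle. Moreover:
\begin{enumerate}
\item if three orbits are round, then the orbits of $X$ are the fibres of a conformal submersion to $\Sp^2$;
\item if infinitely many orbits are round, then $X$ is a M\"obius image of a Hopf field;
\item if infinitely many orbits are great circles, then $X$ is a Hopf field.
\end{enumerate}
For every $d\ge1$ there is a conformal fibration with exactly $d$ round fibres, all of them great circles.
\end{corollary}

\begin{proof}
Normalize $X$ as before. If $\Phi$ vanishes on a line $\C v$, with $|v|=1$, then the disc $\{[1:0:tv]:|t|<1\}$ lies in $S$ and is tangent to $\mathcal G$. Its boundary is an orbit, and projects to a great circle.

Conversely, the oriented great circle $\cos\theta\,q+\sin\theta\,J_zq$ lifts to the curve $[z:e^{i\theta}qz]$, which lies in a projective line. By the action of $G$, the same holds for every round circle. Suppose that an arc of an orbit lifts into a line $\ell$. By boundary uniqueness for holomorphic functions, the leaf of $\mathcal G$ adjacent to this arc lies in $\ell$. By Lemma \ref{lem:trans} the leaf accumulates at $p$. So $\ell$ passes through $p$, lies in $S$ near $p$, and is thus contained in the tangent plane $z_2=0$. Hence $\ell$ is the closure of $\{[1:0:tv]\}$ for some $v$, and $\Phi$ vanishes on $\C v$.

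Round orbits therefore correspond bijectively to the lines through $0$ on which $\Phi$ vanishes. If $\Phi\ne0$, their number is at most the order of $\Phi$ at $0$. This gives (1) and (2).

We have also shown that the hyperbolic plane bounded by any round orbit contains the centre. The planes bounded by two disjoint great circles meet only at $0$. So in (3) the field is already centred, and $\Phi=0$ makes it a Hopf field.

For the last statement, take for $\Phi$ a small homogeneous polynomial of degree at least 3 with exactly $d$ distinct linear factors.
\end{proof}

\begin{corollary}\label{cor:retract}
In the $C^\infty$ topology, the space of conformal fields on $\Sp^3$ deformation retracts to the space $\Sp^2\sqcup\Sp^2$ of Hopf fields. So does the subspace of fields tangent to fibrations.
\end{corollary}

\begin{proof}
It suffices to treat positive fields. First move the centre to $0$ by hyperbolic translations along the geodesic joining these points. Then deform the centred field through
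\[X_t(q)=J_{\zeta(tq)}\,q,\qquad 1\ge t\ge0.\]
The structure $J_{\zeta(tq)}$ is integrable, so $X_t$ is conformal. The field $X_0$ is Hopf, and Hopf fields stay fixed throughout. The invariant of $X_t$ is $w\mapsto\Phi(tw)$, so by Theorem B fibrations remain fibrations.

It remains to check continuity. One plane as in Lemma \ref{lem:plane} serves for all fields near a given one. By Lemma \ref{lem:lines} and the implicit function theorem, $s|_{U(2)}$ depends continuously on $X$ in the $C^\infty$ topology. For $q\in\Sp^3$, the value $s(tq)$ is the Poisson integral of $\theta\mapsto s(e^{i\theta}q)$. Hence $X_t$ is jointly continuous in $t$ and $X$. Finally, every point of $D$ lies on a holomorphic disc with boundary in $U(2)$, as one sees by replacing its singular values with automorphisms of the unit disc. By the maximum principle, the holomorphic map $s|_D$ depends continuously on $X$. So does the unique zero of $\Theta$, and with it the centre.
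\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.I. Arnold, {\it Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem{B} P. Baird, {\it Conformal foliations by circles and complex isoparametric functions on Euclidean 3-space}, Math. Proc. Cambridge Philos. Soc. {\bf 123} (1998).

\bibitem{BE} P. Baird, M. Eastwood, {\it CR geometry and conformal foliations}, arXiv:1011.4717.

\bibitem{BW1} P. Baird, J.C. Wood, {\it Harmonic morphisms and conformal foliations by geodesics of three-dimensional space forms}, J. Austral. Math. Soc. Ser. A {\bf 51} (1991).

\bibitem{BW2} P. Baird, J.C. Wood, {\it Harmonic morphisms, conformal foliations and shear-free ray congruences}, arXiv:dg-ga/9603005.

\bibitem{Br} M. Brunella, {\it On transversely holomorphic flows I}, Invent. Math. {\bf 126} (1996).

\bibitem{GeGo} H. Geiges, J. Gonzalo, {\it Transversely holomorphic flows and contact circles on spherical 3-manifolds}, arXiv:1510.08670.

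\bibitem{Gh} \'E. Ghys, {\it On transversely holomorphic flows II}, Invent. Math. {\bf 126} (1996).

\bibitem{GW} H. Gluck, F. Warner, {\it Great circle fibrations of the three-sphere}, Duke Math. J. {\bf 50} (1983).

\bibitem{HP} A. Harris, G.P. Paternain, {\it Conformal great circle flows on the three-sphere}, arXiv:1308.6591.

\bibitem{HL1} F.R. Harvey, H.B. Lawson, {\it On boundaries of complex analytic varieties, I}, Ann. of Math. {\bf 102} (1975).

\bibitem{HL2} F.R. Harvey, H.B. Lawson, {\it Addendum to Theorem 10.4 in ``Boundaries of analytic varieties''}, arXiv:math/0002195.

\bibitem{He} S. Heller, {\it Conformal fibrations of $S^3$ by circles}, arXiv:1312.0849.

\bibitem{I} T. Ito, {\it A Poincar\'e--Bendixson type theorem for holomorphic vector fields}, RIMS K\^oky\^uroku {\bf 878} (1994).

\bibitem{V} I.N. Vekua, {\it Generalized Analytic Functions}, Pergamon, 1962.

\bibitem{W} J.C. Wood, {\it Harmonic morphisms and Hermitian structures on Einstein 4-manifolds}, Internat. J. Math. {\bf 3} (1992).

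\end{thebibliography}

\end{document}
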